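# Exact coalescence thresholds of two repelling Bose polarons in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the attraction induced by a trapped one-dimensional Bose gas overcomes the direct repulsion $g_{II}$ between two bosonic impurities. The impurity-boson coupling $g_{BI}$ is taken larger than the boson-boson coupling $g_{BB}$. For a large, weakly interacting bath we prove a sharp transition from a pair on one edge of the cloud to one impurity on each edge. The critical repulsion and the binding energy are given in terms of a Painlevé II function. The critical repulsion tends to $g_{BB}$ at the miscibility point and grows almost linearly with $g_{BI}$. For a large, strongly interacting bath we obtain three phases. The impurities occupy opposite edges for $g_{II}>g_{BB}$, share one edge below this value, and move together to the trap center once $g_{BB}/g_{II}>1+2\sqrt{1-g_{BB}/g_{BI}}$.

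## I. Introduction

An impurity in a Bose gas deforms its surroundings and becomes a polaron. A second impurity responds to this deformation, so the two interact through the medium. In one dimension the induced potential of a uniform gas is known well beyond weak impurity coupling [1,2], and the subject is reviewed in Ref. [3]. For impurities deep inside a weakly interacting gas, the potential acts as a contact attraction of strength $g_{BI}^2/g_{BB}$ [4].

A harmonic trap changes the problem, because for $g_{BI}>g_{BB}$ an impurity is expelled to the edge of the cloud, where no local density description applies. Dehkharghani, Volosniev and Zinner showed within an adiabatic approximation that two expelled impurities with $g_{II}=0$ share one edge [5]. Mistakidis *et al.* added a direct repulsion and simulated a bath of 100 atoms with $g_{BB}=0.5$ [6]. They found a common edge for $g_{II}=0$ and opposite edges for $g_{II}=0.2$. They concluded that, for repulsive $g_{BI}$, the induced attraction does not overcome a weak direct repulsion. Later studies of this competition used simulations and effective two-body models, for instance in double wells [7]. To our knowledge, the boundary between the two configurations has not been derived in any regime.

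In this work we derive it at both ends of the range of bath interactions. In both limits the induced attraction overcomes a finite direct repulsion, so the conclusion of Ref. [6] is not a general rule. In a weakly interacting bath, any fixed ratio $g_{II}/g_{BB}$ is overcome once $g_{BI}/g_{BB}$ is large enough. The bulk estimate $g_{BI}^2/g_{BB}$ always overestimates this threshold. In a strongly interacting bath the threshold is exactly $g_{II}=g_{BB}$, whatever the value of $g_{BI}>g_{BB}$.

Section II introduces the model and the observables. Sections III and IV treat the weakly and the strongly interacting bath, and Sec. V gives a summary and an outlook. Appendix A proves the many-body estimates used in Sec. III.

## II. Theoretical Framework

### A. Hamiltonian

We consider $N$ bosons at positions $X_j$ and two bosonic impurities at $x_1,x_2$, with equal masses and trap frequencies. In oscillator units,

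$$
H=H_B+\sum_{a=1,2}\big[h_0(x_a)+g_{BI}\hat\rho(x_a)\big]+g_{II}\delta(x_1-x_2),\tag{1}
$$

$$
H_B=\sum_j h_0(X_j)+g_{BB}\sum_{i<j}\delta(X_i-X_j).
$$

Here $h_0=(p^2+x^2)/2$ and $\hat\rho(x)=\sum_j\delta(x-X_j)$. We fix the ratios

$$
\lambda=g_{BI}/g_{BB}>1,\qquad \kappa=g_{II}/g_{BB}\ge0 .
$$

The ground state is unique and positive, hence symmetric in $x_1,x_2$. We may therefore treat the impurities as distinguishable.

### B. Correlation measures

Let $E_n$ be the ground-state energy with $n$ impurities. We use three observables:

- the interaction energy $E_2-2E_1+E_0$;
- the probability $\mathcal P$ that $x_1x_2>0$;
- the mean distance $\langle r\rangle=\langle|x_1-x_2|\rangle$.

The letters $c,C$ denote positive constants that may depend on the fixed ratios.

## III. Induced interactions in a weakly interacting bath

### A. Critical repulsion

Put $G=Ng_{BB}$, and let $u>0$ be the normalized Gross-Pitaevskii ground state:

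$$
Du=0,\qquad D=h_0+Gu^2-\mu .
$$

The Thomas-Fermi radius and the width of the edge are

$$
R=\sqrt{2\mu}\simeq(3G/2)^{1/3},\qquad \ell=(2R)^{-1/3}.
$$

The edge profile is the Hastings-McLeod solution [8] of

$$
v''=yv+v^3,\qquad v\sim\sqrt{-y}\ \ (y\to-\infty),\qquad v\to0\ \ (y\to+\infty).
$$

It is positive and strictly decreasing, and it is asymptotic to $\sqrt2\,\mathrm{Ai}(y)$ at $+\infty$. Let $\varphi>0$ be the normalized ground state of $-\partial_y^2+y+\lambda v^2$. The operator $\mathcal L=-\partial_y^2+y+3v^2$ is strictly positive [9]. We define

$$
A=\int\varphi^4dy,\qquad B=\langle v\varphi^2,\mathcal L^{-1}v\varphi^2\rangle,\qquad \kappa_c(\lambda)=\frac{2\lambda^2B}{A}.\tag{2}
$$

**Theorem 1.** There is an $\eta>0$ such that the following holds as $N\to\infty$ with

$$
\ln^2N\le G\le N^\eta .\tag{3}
$$

The impurities lie at the edges, $\langle\,||x_a|-R|\,\rangle=O(\ell)$, and

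$$
E_2-2E_1+E_0=\frac{g_{BB}}{\ell}\Big[A\min(\kappa-\kappa_c,0)+o(1)\Big].\tag{4}
$$

If $\kappa<\kappa_c$, then $\mathcal P\to1$ and $\langle r\rangle/R\to0$. If $\kappa>\kappa_c$, then $\mathcal P\to0$ and $\langle r\rangle/R\to2$.

**Proposition.** For all $\lambda>1$ one has $0<\kappa_c<\lambda^2$. Moreover, $\kappa_c\to1$ as $\lambda\downarrow1$, and $\lambda^{1-o(1)}\le\kappa_c\le C\lambda$ as $\lambda\to\infty$.

Equation (4) also gives the separation $2(\Delta_+^{N_I=2}-\Delta_+^{N_I=1})$ between the two polaron resonances of Ref. [6]. That quantity differs from the left side of Eq. (4) only by a term $O(g_{II})=o(g_{BB}/\ell)$.

### B. Condensate edge and bath response

On $x>0$ we write $x=R+\ell y$, so that $y>-T$ with $T=R/\ell$. Set

$$
v_G(y)=\sqrt{2G}\,\ell\,u(x),\qquad Y=y+\ell^4y^2 .
$$

Then $2\ell^2D=-\partial_y^2+Y+v_G^2$. In these variables, Theorem 1 of Gallo and Pelinovsky [9] states that

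$$
\sup_{y>-T}|v_G(y)-v(Y)|=O(\ell^4).
$$

On this half-line $Y/y\ge1/2$, and $v(Y)^2\ge -Y-C$. For each fixed $\lambda>1$ it follows that

$$
Y+\lambda v_G^2\ge c|y|-C,\qquad Y+\lambda v_G^2\to y+\lambda v^2\ \text{ locally uniformly}.\tag{5}
$$

The Schrödinger operators with these potentials are thus uniformly confining. Their resolvents, low eigenvalues and ground states converge to those on the full line, for either a Dirichlet or a Neumann condition at $-T$. The case $\lambda=3$ gives $\mathcal L$.

We write $O^*(Z)$ for a quantity bounded by $CG^kZ$, with an absolute exponent $k$. Only finitely many such bounds occur. We choose $\eta$ so small that each $O^*(N^{-a})$ below, with $a>0$, remains negligible when multiplied by the powers of $G$ that appear.

**Lemma.** Assume Eq. (3), and let $\Psi_B$ be the ground state of $H_B$.

(i) The gap of $H_B$ is at least $cR^{-2}$.

(ii) Uniformly in $x$, $\ \pm[\hat\rho(x)-Nu^2(x)]\le O^*(N^{1/2})(H_B-E_0+1)$.

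(iii) For real $f$ with $|f|\le G$, put $F=\sum_jf(X_j)$ and

$$
\chi_N(f)=N^{-1}\langle F\Psi_B,(H_B-E_0)_\perp^{-1}F\Psi_B\rangle ,
$$

where the inverse is taken on the complement of $\Psi_B$. Then $\chi_N(f)=\chi(f)+O^*(N^{-1/24})$, with

$$
\chi(f)=\sup_{w\perp u}\big[2\langle uf,w\rangle-\langle w,(D+2Gu^2)w\rangle\big].\tag{6}
$$

The proof is in Appendix A. We write $\chi_N(f,f')$ for the associated bilinear form.

### C. Proof of Theorem 1

The effect we seek is of order $1/N$, far below the accuracy of Bogoliubov theory for the total energy. We therefore perturb around the *exact* bath, so that all unknown bath energies and self-energies cancel. Define

$$
\mathcal V=\tfrac12x^2+\lambda Gu^2,\qquad h=\tfrac12p^2+\mathcal V,\qquad W_a=g_{BI}[\hat\rho(x_a)-Nu^2(x_a)].
$$

Then $H=H_B+h_1+h_2+W_1+W_2+g_{II}\delta(x_1-x_2)$, and part (ii) of the Lemma gives

$$
\pm W_a\le O^*(N^{-1/2})(H_B-E_0+1).\tag{7}
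$$

*Step 1: impurities on half-lines.* Confine impurity 1 to $\sigma x>0$ and impurity 2 to $\sigma'x>0$ by Dirichlet conditions, where $\sigma,\sigma'=\pm$. The bath is not confined. Let $E^{\sigma\sigma'}$ be the resulting ground-state energy, and $E^+=E^-$ its analogue for one impurity.

By Eq. (5), $h$ on a half-line has a ground state $\phi_\sigma$ with energy $\mu+O(\ell^{-2})$ and gap at least $c\ell^{-2}$. Hence $H_B+h_1+h_2$ has the nondegenerate ground state $\Psi_B\phi_\sigma\phi_{\sigma'}$, with gap at least $cR^{-2}$. Measured from this ground state, the $W_a$ have relative form bound $O^*(N^{-1/2})$. The direct interaction has relative form bound $O^*(N^{-1})$, because $\delta(x_1-x_2)\le C(1+p_1^2)$. Analytic perturbation theory therefore applies. Keeping first order in $g_{II}$ and second order in the $W_a$ leaves an error $O^*(N^{-3/2})$.

The terms containing only $W_1$, or only $W_2$, are exactly those of the one-impurity problem. In the mixed term, $W_1$ leaves impurity 2 in its ground state and $W_2$ leaves impurity 1 in its ground state. The projectors onto these two states commute with the unperturbed resolvent, so only the bath is excited in the intermediate state. Thus

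$$
E^{\sigma\sigma'}-2E^++E_0=g_{II}\!\int\!\phi_\sigma^2\phi_{\sigma'}^2\,dx-2g_{BI}^2N\chi_N(\phi_\sigma^2,\phi_{\sigma'}^2)+O^*(N^{-3/2}).\tag{8}
$$

*Step 2: the edge limit.* Let $\varphi_G(y)=\sqrt\ell\,\phi_+(x)$. By Eq. (5), $\varphi_G\to\varphi$ in $L^2$ and uniformly, and $\int v_G^2\varphi_G^2\le C$. Consequently $\ell\int\phi_+^4dx\to A$, and $v_G\varphi_G^2\to v\varphi^2$ in $L^2$.

Take $f_\pm=\phi_+^2\pm\phi_-^2$ in Eq. (6). The maximizer has the parity of $f_\pm$. For $f_-$ the constraint holds automatically, and rescaling gives

$$
\tfrac12G\ell\,\chi(f_-)=\big\langle v_G\varphi_G^2,(-\partial_y^2+Y+3v_G^2)^{-1}v_G\varphi_G^2\big\rangle\to B ,
$$

with a Dirichlet condition at $-T$.

For $f_+$ one has a Neumann condition and the constraint $\int v_Gw\,dy=0$. Dropping the constraint gives the upper bound $B+o(1)$. For the lower bound, take any compactly supported trial function and add a multiple of a bump $b(y/T)$ supported in $(-3T/4,-T/4)$. The constraint is met with an amplitude $O(T^{-3/2})$, which changes the functional by $O(1/T)$. Hence $\tfrac12G\ell\,\chi(f_+)\to B$ as well.

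By polarization and part (iii) of the Lemma,

$$
G\ell\,\chi_N(\phi_+^2,\phi_+^2)\to B,\qquad G\ell\,\chi_N(\phi_+^2,\phi_-^2)\to0 .
$$

Equation (8) becomes

$$
E^{++}-2E^++E_0=\frac{g_{BB}}{\ell}\big[\kappa A-2\lambda^2B+o(1)\big],\qquad E^{+-}-2E^++E_0=o\Big(\frac{g_{BB}}{\ell}\Big).\tag{9}
$$

*Step 3: removing the walls.* Let $\Psi$ be the ground state of $H$. We have $E_2\le E^{++}\le E_0+2\mu+C\ell^{-2}$. Together with Eqs. (5) and (7), this yields

$$
H-E_2\ge\mathcal V(x_1)-\mu-C\ell^{-2}.\tag{10}
$$

We apply the identity $\langle\Theta\Psi,(H-E_2)\Theta\Psi\rangle=\frac12\langle|\nabla\Theta|^2\rangle$ with three real functions $\Theta$.

First, $\Theta=1$ and Eq. (5) give $\langle\,||x_1|-R|\,\rangle\le C\ell$.

Second, Eq. (5) gives $\mathcal V-\mu\ge cR^2$ for $|x|\le R/2$, and $\mathcal V-\mu\ge-C\ell^{-2}$ everywhere. Choose $\Theta=\exp[c'R(R/2-|x_1|)_+]$ with small $c'$. Equation (10) then shows that $|x_1|<R/4$ has probability $O(e^{-cR^2})$.

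Third, choose $\Theta=\theta(x_1)\theta(x_2)$, where $\theta$ vanishes at the origin and equals one for $|x|\ge R/4$. The state $\Theta\Psi$ splits into four quadrants. Their weights $\pi_{\sigma\sigma'}$ sum to $1-O(e^{-cR^2})$ and satisfy

$$
\sum_{\sigma\sigma'}\pi_{\sigma\sigma'}(E^{\sigma\sigma'}-E_2)\le Ce^{-cR^2}.\tag{11}
$$

Every term on the left is nonnegative. By Eq. (3), $e^{-cR^2}$ is smaller than any power of $1/N$. Hence $E_2=\min E^{\sigma\sigma'}$ up to such an error, and the same argument gives $E_1=E^+$. With Eq. (9) this proves Eq. (4).

For $\kappa\ne\kappa_c$ we have $|E^{++}-E^{+-}|\ge cg_{BB}/\ell$. Equation (11) then forces the weights of the two higher quadrants to vanish, which gives the limits of $\mathcal P$ and $\langle r\rangle$. ∎

The proof also covers impurities of mass $\nu$ at the same trap frequency, provided $\lambda>\nu$. In that case $\varphi$ in Eq. (2) is the ground state of $-\nu^{-1}\partial_y^2+\nu y+\lambda v^2$.

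### D. Proof of the Proposition

We use $B=\sup_w\langle v\varphi^2,w\rangle^2/\langle w,\mathcal Lw\rangle$. The equation for $v$ and its derivative give $\mathcal Lv=2v^3$ and $\mathcal Lv'=-v$. Therefore

$$
\langle v\zeta,\mathcal L\,v\zeta\rangle=\int(v^2\zeta'^2+2v^4\zeta^2),\qquad \langle v'\zeta,\mathcal L\,v'\zeta\rangle=\int(v'^2\zeta'^2+\tfrac12m\zeta^2),\tag{12}
$$

where $m=-(v^2)'>0$. The first identity and the Cauchy-Schwarz inequality give $0<B<A/2$. The upper bound is strict because $v$ is not square integrable. Thus $0<\kappa_c<\lambda^2$.

Below, $\epsilon$ denotes the eigenvalue of $\varphi$.

*The limit $d=\lambda-1\downarrow0$.* With $f=\varphi/v$,

$$
\epsilon=\int(v^2f'^2+d\,v^4f^2),\qquad (v^2f')'=(d\,v^2-\epsilon)v^2f .
$$

A trial function of width $\Lambda=d^{-1/3}$ inside the cloud gives $\epsilon\le Cd^{2/3}$. The function $v^2f'$ vanishes at both infinities, and its derivative changes sign once, from positive to negative. Hence $f$ is increasing.

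Normalization gives $f(-2\Lambda)\le Cd^{1/3}$, and

$$
f(1)-f(-2\Lambda)\le\Big(\epsilon\int_{-2\Lambda}^1v^{-2}\Big)^{1/2}.
$$

So $f^2\le t:=Cd^{2/3}\ln(1/d)$ on $y\le1$. For $y>1$ we have $\varphi''\ge\varphi/2$, so $\varphi$ decays exponentially from its value at $y=1$. Thus $\int_0^\infty\varphi^2=O(t)$ and $\int_0^\infty\varphi^4=O(t^2)$.

Since $\int v^2\varphi^2\le\epsilon/d\le C\Lambda$, half of the norm lies in an interval of length $C\Lambda$. This gives $A\ge cd^{1/3}$.

Take $w=vf^2\theta$, with $\theta=1$ on $y\le0$ and $\theta=0$ on $y\ge1$. Then

$$
\langle v\varphi^2,w\rangle=A-O(t^2),\qquad \langle w,\mathcal Lw\rangle\le2A+O(t\epsilon+t^2).
$$

Both errors are $o(A)$. Hence $2B/A\to1$ and $\kappa_c\to1$.

*The limit $\lambda\to\infty$.* Define $y_0$ by $\lambda v(y_0)^2=1$. The Airy asymptotics give $y_0=O(\ln^{2/3}\lambda)$ and $-v'/v\sim\sqrt{y_0}$ near $y_0$.

Put $V=y+\lambda v^2$. A trial function on $[y_0,y_0+1]$ gives $\epsilon\le y_0+C$. For large $\lambda$ we also have, on the whole line,

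$$
V-y_0+1\ge\tfrac12\lambda v^2+(y-y_0+1)_+ .
$$

Indeed, for $y<y_0-1$ the term $\lambda v^2$ is much larger than $y_0-y$. Therefore

$$
\int\big[\varphi'^2+\lambda v^2\varphi^2+(y-y_0)_+\varphi^2\big]\le C .
$$

It follows that $\varphi\le C$, that the weight of $\varphi^2$ on $y<y_0-\frac12$ tends to zero, and that $c\le A\le C$. Also $B\le C\|v\varphi^2\|^2\le C/\lambda$, so $\kappa_c\le C\lambda$.

For the lower bound we use

$$
[\varphi'^2-(V-\epsilon)\varphi^2]'=(\lambda m-1)\varphi^2 .
$$

Integration over the line gives $\lambda\int m\varphi^2=1$. Integration up to $y_0-1$, where $V>\epsilon$, gives

$$
\lambda\int_{-\infty}^{y_0-1}m\varphi^2\le\varphi'(y_0-1)^2+o(1).
$$

On $y<y_0-\frac12$ the function $\varphi$ is convex, so $0\le\varphi'(y_0-1)\le2\varphi(y_0-\frac12)$. The last quantity tends to zero, because the weight to its left vanishes while $\|\varphi'\|$ stays bounded.

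Now take $w=-v'\zeta$, with $\zeta$ rising linearly from 0 to 1 on $[y_0-2,y_0-1]$ and constant elsewhere. Then $\langle v\varphi^2,w\rangle\ge(1-o(1))/2\lambda$. By Eq. (12),

$$
\langle w,\mathcal Lw\rangle\le Cy_0\,v(y_0-2)^2=\lambda^{-1+o(1)}.
$$

Hence $B\ge\lambda^{-1-o(1)}$ and $\kappa_c\ge\lambda^{1-o(1)}$. ∎

## IV. Induced interactions in a strongly interacting bath

### A. Phase diagram

We now fix $\lambda>1$ and $\kappa>0$. We first let $g_{BB}\to\infty$, and then $L=N+2\to\infty$. In this section the radius of the cloud is $R=\sqrt{2L}$.

**Theorem 2.** Let

$$
\kappa_*(\lambda)=\frac1{1+2\sqrt{1-1/\lambda}} .
$$

The ground-state distribution of $(x_1,x_2)/R$ converges as follows.

| Repulsion | Limit | Configuration |
|---|---|---|
| $\kappa<\kappa_*$ | $(0,0)$ | both at the center |
| $\kappa_*<\kappa<1$ | $\pm(1,1)$, equal weights | same edge |
| $\kappa>1$ | $\pm(1,-1)$, equal weights | opposite edges |

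The rest of this section proves the theorem.

### B. Spin chain and force balance

We use the strong-coupling mapping of Refs. [10–12], in the following form. Let $\Psi_F$ be the ground state of $L$ free fermions, positive and normalized on the ordered sector $\xi_1<\dots<\xi_L$. As $g_{BB}\to\infty$, the ground state of $H$ tends to $\Psi_F(\xi)\psi(k,l)$, where $k<l$ are the ranks of the impurities. The amplitude $\psi$ is the ground state of

$$
H_{\rm ch}=-2\sum_{j=1}^{L-1}P_j\Big[\frac{\Pi_j^{BB}}{g_{BB}}+\frac{\Pi_j^{II}}{g_{II}}+\frac{\Pi_j^{S}}{g_{BI}}\Big].\tag{13}
$$

The $\Pi_j$ project sites $j,j+1$ onto $BB$, $II$ and $(IB+BI)/\sqrt2$. The coefficient $P_j$ is the integral of $(\partial_j\Psi_F)^2$ over the wall $\xi_j=\xi_{j+1}$, in the $L-1$ remaining coordinates.

Multiply the Schrödinger equation for $\Psi_F$ by $\partial_j\Psi_F$ and integrate over the sector. Since $\Psi_F$ vanishes on the walls, this gives

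$$
\langle\xi_j\rangle=-\tfrac12\oint \hat n_j(\partial_{\hat n}\Psi_F)^2,
$$

where $\hat n$ is the outward normal. On wall $j$ we have $\hat n_j=-\hat n_{j+1}=1/\sqrt2$ and $(\partial_{\hat n}\Psi_F)^2=2(\partial_j\Psi_F)^2$, and the surface element carries a factor $\sqrt2$. We obtain the force balance

$$
P_j-P_{j-1}=-\langle\xi_j\rangle,\qquad P_0=P_L=0 .
$$

The $\xi_j$ are the ordered eigenvalues of the Gaussian unitary ensemble. If $j/L\to t\in[0,1]$, then $\xi_j/R$ converges in mean to the $t$-quantile of the semicircle law on $[-1,1]$ [13]. The normalized couplings $p_j=P_j/P_1$ therefore have three properties.

(a) They are concave in $j$ and symmetric under $j\to L-j$, and $|p_j-p_{j-1}|\le1$.

(b) For each fixed $j$, $p_j\to j$.

(c) For each $\varepsilon>0$, $p_{\max}-p_j\ge c(\varepsilon)L$ whenever $|j-L/2|\ge\varepsilon L$ and $L$ is large.

Up to an additive constant and a positive factor, Eq. (13) equals $\mathcal K=\sum_jp_jk_j$. The bond operator $k_j$ vanishes on $BB$, equals $U$ on $II$, and acts on $(IB,BI)$ as

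$$
\begin{pmatrix}\Delta&-1\\-1&\Delta\end{pmatrix},\qquad \Delta=2\lambda-1,\qquad U=2\lambda(1-1/\kappa).
$$

Write $\Delta=(q+q^{-1})/2$ with $0<q<1$, and set

$$
s=\tfrac12(q^{-1}-q)=2\sqrt{\lambda(\lambda-1)} .
$$

Then $\kappa=\kappa_*$ corresponds to $U=-2s$, and $\kappa=1$ to $U=0$.

### C. Center versus edges

Let $\psi_z=z^{l-k}$ and $\mathcal E_z=\mathcal K\psi_z/\psi_z$. For every $\psi$,

$$
\langle\psi,\mathcal K\psi\rangle=\sum\mathcal E_z|\psi|^2+\sum_{\rm moves}p_j\,\psi_z\psi_z'\Big|\frac{\psi}{\psi_z}-\frac{\psi'}{\psi_z'}\Big|^2 .\tag{14}
$$

The second sum runs over unordered pairs of configurations related by one hop across a bond $j$, and the prime marks the second configuration. Directly,

$$
\mathcal E_z=\begin{cases}(p_{k-1}+p_l)(\Delta-z)+(p_k+p_{l-1})(\Delta-z^{-1}),&l\ge k+2,\\ (p_{k-1}+p_{k+1})(\Delta-z)+Up_k,&l=k+1.\end{cases}
$$

By (a), these two expressions equal $\alpha(p_k+p_l)+O(1)$ and $\beta(p_k+p_l)+O(1)$, respectively, where

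$$
\alpha=2\Delta-z-z^{-1},\qquad \beta=\Delta-z+U/2 .
$$

*Case $U<-2s$.* Choose $z=(\Delta-U/2)^{-1}<q$. Then $\alpha=\beta<0$, and Eq. (14) gives

$$
\mathcal K\ge\alpha(p_k+p_l)-C .
$$

For this $z$, the function $\psi_z$ is the two-magnon bound state of the uniform chain at zero total momentum, with energy $2\alpha$. For any $\varepsilon>0$ the uniform chain thus has a finitely supported state of energy below $2\alpha+\varepsilon$. Placing this state at the center and using (a), we bound the ground-state energy by $(2\alpha+\varepsilon)p_{\max}+C_\varepsilon$.

Since $p_{\max}\le L$, the two bounds imply $\langle2p_{\max}-p_k-p_l\rangle=o(L)$. By (c), both $k/L$ and $l/L$ tend to $1/2$ in probability. This is the first line of Theorem 2.

*Case $U>-2s$.* At $z=q$ one has $\alpha=0$ and $\beta=s+U/2>0$. For a slightly larger $z$ both coefficients are positive, so

$$
\mathcal E_z\ge c(p_k+p_l)-C .
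$$

The configuration $(1,L)$ has energy $2\Delta$, hence $\langle p_k+p_l\rangle\le C$ in the ground state. By (a) and (b), the distances of the impurities from the nearest end of the chain form a tight family of random variables.

Counting sites from the nearest end, every subsequence of ground states therefore has a further subsequence that converges in norm. The limit lives on two half-infinite chains with $p_j=j$. Fatou's lemma applied to Eq. (14), after adding a constant, shows that its energy is at most the lower limit of the ground-state energies. Finitely supported trial states show that the upper limit is at most the ground-state energy of the limiting model. The limit is thus a ground state of that model.

The limiting model has compact resolvent, because $\mathcal E_z$ grows linearly. It remains to compare $\varepsilon_2$ with $2\varepsilon_1$, where $\varepsilon_n$ is the lowest energy of $n$ impurities on one half-infinite chain.

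### D. Same edge versus opposite edges

Let $n_j$ be the impurity occupation of site $j$. We split the bond operator as

$$
k_j=e_j+s(n_j-n_{j+1})+Un_jn_{j+1},\qquad e_j=\begin{pmatrix}q&-1\\-1&q^{-1}\end{pmatrix}\ge0 ,
$$

where $e_j$ vanishes on $BB$ and $II$. This is the quantum-group decomposition behind the kink states of the XXZ ferromagnet [14]. For linear couplings, as in Baxter's corner transfer matrices [15], the middle term telescopes to a constant. With $n$ impurities,

$$
\sum_{j\ge1}j\,k_j=\sum_{j\ge1}j\,e_j+sn+U\sum_{j\ge1}j\,n_jn_{j+1}.\tag{15}
$$

The first sum on the right vanishes exactly when every hop to the right multiplies the amplitude by $q$. Its only zero modes are therefore $q^k$ for $n=1$ and $q^{k+l}$ for $n=2$. In particular $\varepsilon_1=s$, in agreement with the single spin-flip gap given in the supplement of Ref. [11].

The last sum in Eq. (15) is nonnegative, and it is strictly positive in the state $q^{k+l}$.

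- If $U<0$, this trial state gives $\varepsilon_2<2s$.
- If $U>0$, the first and last terms cannot vanish together. Since the minimum is attained, $\varepsilon_2>2s$.

The limiting ground states thus have both impurities at one end for $\kappa_*<\kappa<1$, and one at each end for $\kappa>1$. Ranks at a bounded distance from an end have $\xi_j/R\to\pm1$, and reflection symmetry fixes the equal weights. This proves the remaining two lines of Theorem 2. ∎

## V. Summary and Conclusions

We have derived the critical direct repulsion at which two expelled Bose polarons stop sharing an edge of a trapped gas. In a weakly interacting bath it is $\kappa_c(\lambda)g_{BB}$, with $\kappa_c$ given by Eq. (2), and the binding energy vanishes linearly at this point. In a strongly interacting bath it is $g_{BB}$. There a second transition, at $\kappa_*(\lambda)g_{BB}$, brings the pair to the trap center, although a single impurity is expelled.

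For the ratio $\kappa=0.4$ used in Ref. [6], these results give coalescence in the weakly interacting limit both near $\lambda=1$ and at large $\lambda$. In the strongly interacting limit they give coalescence for every $\lambda>1$ off the line $\kappa=\kappa_*$.

Both theorems are asymptotic. The parameters $N=100$, $g_{BB}=0.5$ lie in neither limit, so we do not decide that particular simulation. We have not evaluated $\kappa_c$ numerically, nor proved that $\kappa_c>1$ at intermediate $\lambda$. Natural extensions are the large-$N$ limit at fixed $g_{BB}$, the crossover between the two regimes, and the quench dynamics across the thresholds.

## Appendix A: Remarks on the many-body estimates

We prove the Lemma with the excitation-space and localization method of Ref. [16]. The contact interaction and the growth of $G$ require explicit bounds, which we give here.

**1. One-body gap.** The function $u$ is even and decreasing in $|x|$, with $Gu^2\le\mu$. For $x\ge2R$ we have $u''/u\ge3x^2/4$, so $u(x+t)\le u(x)e^{-xt/2}$ for $t\ge0$. Hence

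$$
\sup_{x>0}\int_x^\infty u^2\int_0^xu^{-2}\le CR^2 .
$$

By the weighted Hardy inequality [17], this quantity bounds the inverse gap of $D$ up to an absolute factor. Thus $D\ge\gamma=cR^{-2}$ on $u^\perp$, and $1+p^2\le O^*(1)D$ there.

**2. Expansion around the condensate.** Write the field as $u(x)a_0+a(x)$, and let $Q$ project onto $u^\perp$. Let $\mathcal N$ count the excitations, and let $\mathcal T$ be the second quantization of $D$, so that $\mathcal T\ge\gamma\mathcal N$. With $I=\int u^4$ and $e_{\rm GP}=\mu-GI/2$, one has exactly

$$
\begin{aligned}
H_B-Ne_{\rm GP}={}&\mathcal T+\frac{GI}{2N}(\mathcal N^2+\mathcal N-N)+G\Big(1-\frac{2\mathcal N}N\Big)\!\int\! u^2a^\dagger a+\frac G{2N}\!\int\! a^\dagger a^\dagger aa\\
&+\frac GN\Big[\tfrac12a_0^{\dagger2}\!\int\! u^2aa+a_0^\dagger\!\int\! u\,a^\dagger aa-a_0^\dagger a(u^3)\mathcal N+{\rm h.c.}\Big].
\end{aligned}\tag{A1}
$$

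On the excitation Fock space, $a_0^\dagger$ becomes $\sqrt{N-\mathcal N}$. The Bogoliubov Hamiltonian is

$$
\mathbb H=\mathcal T-\frac{GI}2+G\!\int\! u^2a^\dagger a+\frac G2\!\int\! u^2(aa+a^\dagger a^\dagger).
$$

For $|\tau|\le1$ we compare

$$
\mathcal H_\tau=H_B-Ne_{\rm GP}+\frac{\tau}{\sqrt N}\Big(F-N\!\int\! u^2f\Big),\qquad \mathbb H_\tau=\mathbb H+\tau\big[a(uf)+a^\dagger(uf)\big].
$$

Both added terms are bounded as forms by $O^*(1)(\mathcal N+1)^{1/2}$. Their difference is bounded by $O^*(N^{-1/2})(\mathcal N+1)$.

The one-dimensional Sobolev inequality gives

$$
a^\dagger(x)a(x)\le O^*(1)\,\mathcal T,\qquad \int a^\dagger a^\dagger aa\le O^*(1)\,\mathcal N\mathcal T .\tag{A2}
$$

Apply the Cauchy-Schwarz inequality between sectors of fixed $\mathcal N$, and use Eq. (A2). This bounds $\int u^2aa$ by $O^*(1)(\mathcal T+1)$. It bounds the two odd terms of Eq. (A1) by $O^*(1)\sqrt{(\mathcal N+1)/N}\,(\mathcal T+1)$. With $M=N^{3/4}$ we conclude that

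$$
\pm(\mathcal H_\tau-\mathbb H_\tau)\le O^*(N^{-1/8})(\mathcal T+1)\quad\text{on }\ \mathcal N\le2M .\tag{A3}
$$

All terms of $\mathcal H_\tau$ or $\mathbb H_\tau$ that change $\mathcal N$ are also bounded sector by sector by $O^*(1)(\mathcal T+1)$, without any restriction on $\mathcal N$.

**3. The quadratic Hamiltonian.** We use Theorems 1 and 2 of Ref. [18], for a one-body operator $\mathsf h>0$ and a pairing operator $K$. Suppose that $\|\mathsf h^{-1/2}K\mathsf h^{-1/2}\|<1$, and that both this operator and $K\mathsf h^{-1/2}$ are Hilbert-Schmidt. Then the quadratic Hamiltonian is diagonalized by a Bogoliubov transformation, has a unique ground state, and is bounded below by $-\frac12\|K\mathsf h^{-1/2}\|_{\rm HS}^2$.

Here $K=GQu^2Q$. Step 1 and $\|u^2(1+p^2)^{-1/2}\|_{\rm HS}^2=I/2$ give $\|KD^{-1/2}\|_{\rm HS}=O^*(1)$. Taking $\mathsf h=D/4+K$ and absorbing the linear term yields

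$$
\mathbb H_\tau\ge\tfrac12\mathcal T-O^*(1).\tag{A4}
$$

Taking $\mathsf h=D+K$ shows that $\mathbb H$ has gap at least $\gamma$, since its squared frequencies are the eigenvalues of $D^{1/2}(D+2K)D^{1/2}\ge\gamma^2$. A displacement of the field shows that $\mathbb H_\tau$ is unitarily equivalent to $\mathbb H-\tau^2\chi(f)$.

**4. A crude lower bound.** Let $\delta_b(x)=e^{-|x|/b}/2b$. From $\big||\psi(x)|^2-|\psi(0)|^2\big|\le2\|\psi\|_\infty|x|^{1/2}\|\psi'\|$ one obtains

$$
\pm(\delta-\delta_b)\le Cb^{1/2}(1+p^2).
$$

Replacing $\delta$ by $\delta_b$ in $H_B$ therefore costs at most $O^*(b^{1/2})(N+\mathcal T)$.

The Fourier transform of $\delta_b$ is positive. Expanding $\langle\hat\rho-Nu^2,\delta_b*(\hat\rho-Nu^2)\rangle\ge0$ gives

$$
\frac GN\sum_{i<j}\delta_b(X_i-X_j)\ge G\sum_j(\delta_b*u^2)(X_j)-\frac{GN}2\langle u^2,\delta_b*u^2\rangle-\frac G{4b}.
$$

Moreover, $\|\delta_b*u^2-u^2\|_\infty=O^*(b^{1/2})$. Choosing $b=N^{-2/3}$, we find

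$$
\mathcal H_\tau\ge\tfrac12\mathcal T-O^*(N^{2/3}).\tag{A5}
$$

**5. Localization.** Let $\theta_1^2+\theta_2^2=1$ be smooth functions of $\mathcal N/M$, supported on $\mathcal N\le2M$ and $\mathcal N\ge M$, respectively. Only terms that change $\mathcal N$ contribute to the localization error. For $\mathcal A=\mathcal H_\tau$ or $\mathbb H_\tau$, step 2 gives

$$
\pm(\mathcal A-\theta_1\mathcal A\theta_1-\theta_2\mathcal A\theta_2)\le O^*(M^{-2})(\mathcal T+1).
$$

Use Eqs. (A3) and (A4) on the support of $\theta_1$. Use Eq. (A5) on the support of $\theta_2$, where $\mathcal T\ge\gamma M$ dominates the error. The result is

$$
\mathcal H_\tau\ge\tfrac14\mathcal T-O^*(1).\tag{A6}
$$

The two lowest eigenvalues of either operator are $O^*(1)$, as one sees from the vacuum and the one-excitation state proportional to $xu$. By Eqs. (A4) and (A6), unit vectors in the span of the corresponding eigenvectors have $\langle\mathcal T\rangle=O^*(1)$. Multiplying such a vector by $\theta_1$ changes its squared norm by $O^*(1/M)$ and raises its energy by at most $O^*(1/M)$.

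Equation (A3) and the min-max principle, applied in both directions, now show that the two lowest eigenvalues of $\mathcal H_\tau$ and $\mathbb H_\tau$ agree up to $O^*(N^{-1/8})$.

**6. Conclusion.** At $\tau=0$ this agreement proves part (i).

The product state gives $E_0\le Ne_{\rm GP}$, so Eq. (A6) implies $\mathcal T\le4(H_B-E_0)+O^*(1)$. Part (ii) follows from this bound, Eq. (A2), and

$$
\hat\rho(x)-Nu^2=-u^2\mathcal N+u\,[a_0^\dagger a(x)+{\rm h.c.}]+a^\dagger(x)a(x).
$$

Finally, let $\mathcal E(\tau)$ be the lowest eigenvalue of $\mathcal H_\tau$. The perturbation is bounded as a form by $O^*(|\tau|)(H_B-E_0+1)$. By part (i), analytic perturbation theory gives

$$
\mathcal E(\tau)+\mathcal E(-\tau)-2\mathcal E(0)=-2\tau^2\chi_N(f)+O^*(|\tau|^3)
$$

whenever $|\tau|$ is below a fixed inverse power of $G$. By steps 3 and 5, the left side also equals $-2\tau^2\chi(f)+O^*(N^{-1/8})$. The choice $\tau=N^{-1/24}$ proves part (iii). ∎
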